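\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\PP}{{\rm Part}}
\newcommand{\Gen}{{\rm Gen}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Part}{{\mathcal P}art}
\newcommand{\Ram}{{\mathcal R}am}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Coh}{{\mathbb C}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\st}{\mid}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\ran}{\mathop{\rm ran}}
\newcommand{\seqs}[1]{{}^{<\kappa}#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title{Two-cardinal partition properties and mild ineffability}
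\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carr proved that if every $2$-coloring of increasing triples from $P_\kappa\lambda$ has an unbounded homogeneous set, then $\kappa$ is mildly $\lambda$-ineffable. We show, relative to a supercompact cardinal, that the same implication for Jech's partition property for pairs is independent of $\ZFC$. It is consistent that every unbounded subset of $P_\kappa\kappa^+$ has the partition property for pairs while $\kappa$ is not mildly $\kappa^+$-ineffable. In particular, the property for pairs does not imply the property for triples. On the other hand, pairs do suffice for mild $\lambda$-ineffability whenever $2^{<\lambda}\leq\lambda^{<\kappa}$.
\end{abstract}

\subjclass[2020]{Primary 03E55; Secondary 03E02, 03E35}

\maketitle

\section{Introduction}\label{section_introduction}

An uncountable cardinal $\kappa$ is weakly compact when it satisfies Ramsey's theorem for pairs, that is, when $\kappa\to(\kappa)^2_2$. Two basic facts about this notion are that it implies the tree property, and that it implies Ramsey's theorem for triples and for all larger finite exponents. It is natural to ask whether these facts survive when $\kappa$ is replaced by the set $P_\kappa\lambda$ of subsets of $\lambda$ of size less than $\kappa$.

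Jech \cite{Jech} introduced the two-cardinal \emph{partition property} $\PP(\kappa,\lambda)$, which asserts that every $2$-coloring of the pairs $x\subsetneq y$ from $P_\kappa\lambda$ has an unbounded homogeneous set. Let us write $\PP^3(\kappa,\lambda)$ for the same assertion about triples $x\subsetneq y\subsetneq z$. The role of the tree property is played by a notion due to Di Prisco and Zwicker \cite{DZ}. We say that $\kappa$ is \emph{mildly $\lambda$-ineffable} if, given functions $d_x:x\to2$ for $x\in P_\kappa\lambda$, there is a $t:\lambda\to2$ such that
\[(\forall a\in P_\kappa\lambda)(\exists y\in P_\kappa\lambda)\quad t\restrict a\subseteq d_y.\]
This holds for all $\lambda\geq\kappa$ exactly when $\kappa$ is strongly compact.

Carr \cite{Carr} proved that $\PP^3(\kappa,\lambda)$ implies mild $\lambda$-ineffability (see also \cite[Theorem 3.26]{FM}). This leaves two questions which, to our knowledge, have remained open.
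\begin{enumerate}
\item Does $\PP(\kappa,\lambda)$ imply that $\kappa$ is mildly $\lambda$-ineffable?
\item Does $\PP(\kappa,\lambda)$ imply $\PP^3(\kappa,\lambda)$?
\end{enumerate}
There are positive results in the direction of (1) when the hypothesis is strengthened. Magidor \cite{Magidor} showed that the existence of \emph{stationary} homogeneous sets for pairs yields $\lambda$-ineffability. Matet \cite{MatetSC} showed that $\kappa$ is strongly compact if $\PP(\kappa,\lambda)$ holds for all $\lambda$; locally, $\PP(\kappa,2^{2^{\lambda^{<\kappa}}})$ implies that $\kappa$ is $\lambda$-compact. In the other direction, Menas \cite{Menas} obtained partition properties from supercompactness. Shioya \cite{Shioya} and Matet \cite{MatetCov} obtained them for all unbounded sets, in models in which $\kappa$ is at least mildly $\lambda$-ineffable.

In this article, we show that both questions have a negative answer, assuming the consistency of a supercompact cardinal. In Theorem \ref{theorem_main} we construct a model in which \emph{every} unbounded subset of $P_\kappa\kappa^+$ has the partition property, and yet $\kappa$ is not mildly $\kappa^+$-ineffable and $\PP^3(\kappa,\kappa^+)$ fails. In Theorem \ref{theorem_gch} we prove that (1) has a positive answer whenever $2^{<\lambda}\leq\lambda^{<\kappa}$, and hence for all $\kappa$ and $\lambda$ under $\GCH$. So the implication in (1) is independent of $\ZFC$.

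Our proof resembles the Rowbottom-style argument on which Cody and White base their two-cardinal Ramsey operator \cite[Section 2.3]{CW}. That argument has two steps: a supercompactness ultrafilter assigns a limit color to each $x$, and a diagonal intersection turns limit colors into actual colors. We carry out analogous steps with an ultrafilter that exists only after $\kappa^+$ is collapsed. The main new point is Lemma \ref{lemma_dichotomy}, which recovers enough limit colors for a single $2$-coloring without recovering the ultrafilter.

\section{Two-cardinal partition operators and lists}

\subsection{Unboundedness and the partition operator}

Throughout, $\kappa$ is a regular uncountable cardinal and $\lambda\geq\kappa$ is a cardinal. A set is \emph{small} if it has size less than $\kappa$. For $a\in P_\kappa\lambda$ let $\hat a=\{y\in P_\kappa\lambda\st a\subseteq y\}$. A subset of $P_\kappa\lambda$ is \emph{unbounded} if it meets every $\hat a$. The sets which are not unbounded form a $\kappa$-complete ideal $I_{\kappa,\lambda}$. We write $x\prec y$ if $x\subseteq y$ and $|x|<|y\cap\kappa|$. We let $[S]^n_\subset$ and $[S]^n_\prec$ be the sets of $\subsetneq$-increasing and $\prec$-increasing $n$-tuples from $S$, respectively.

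As in \cite{CW}, given an ideal $I$ on $P_\kappa\lambda$, we put $S\in\Part_\subset(I)^+$ if for every $f:[S]^2_\subset\to2$ there is an $H\in P(S)\cap I^+$ with $f\restrict[H]^2_\subset$ constant. Thus $\PP(\kappa,\lambda)$ says that $\Part_\subset(I_{\kappa,\lambda})$ is a proper ideal.

When $\kappa$ is inaccessible, the power set of a small set is small and $|P_\kappa\kappa^+|=\kappa^+$. We use these facts without comment. A forcing is \emph{$\kappa$-closed} if decreasing sequences of length less than $\kappa$ have lower bounds. We write $\seqs A$ for the set of sequences from $A$ of length less than $\kappa$, and $\Fn(X,A,\kappa)$ for the set of small partial functions from $X$ to $A$. Both are ordered by reverse inclusion.

\subsection{Lists, branches and partitions of triples}

A \emph{list} is a sequence $\langle d_x\st x\in P_\kappa\lambda\rangle$ with $d_x:x\to2$. A function $t:\lambda\to 2$ as in the definition of mild ineffability is a \emph{branch} of the list. We include a proof of Carr's theorem, in a form which only involves $\prec$-increasing triples.

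\begin{proposition}[Carr]\label{proposition_carr}
Suppose $\kappa$ is inaccessible and every $f:[P_\kappa\lambda]^3_\prec\to2$ is constant on $[H]^3_\prec$ for some unbounded $H$. Then $\kappa$ is mildly $\lambda$-ineffable.
\end{proposition}

\begin{proof}
Given a list, let $f(x,y,z)=0$ if and only if $d_y\restrict x=d_z\restrict x$, and let $H$ be unbounded and homogeneous. Every small subset of $P_\kappa\lambda$ has a $\prec$-upper bound in $H$. So above any $x\in H$ there is a $\prec$-chain in $H$ of length $\kappa$. For two members $y\prec z$ of this chain we have $d_y\restrict x=d_z\restrict x$, and hence the homogeneous color is $0$.

By taking common upper bounds we now see that, for $x\in H$, the function $t_x=d_y\restrict x$ does not depend on the choice of $y\in H$ with $x\prec y$, and that the functions $t_x$ are pairwise compatible. Their union is a branch.
\end{proof}

\subsection{An obstruction to mild ineffability}

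A function $h$ from an ordinal to the ordinals is \emph{regressive} if $h(0)=0$ and $h(\alpha)<\alpha$ for $\alpha>0$. Two functions on $\kappa$ are \emph{eventually different} if they agree only on a bounded set. The next lemma is a local form of the familiar fact that there is no slim Kurepa tree on a measurable cardinal.

\begin{lemma}\label{lemma_obstruction}
Suppose $\langle h_\xi\st\xi<\kappa^+\rangle$ is a sequence of pairwise eventually different regressive functions on $\kappa$. Then $\kappa$ is not mildly $\kappa^+$-ineffable.
\end{lemma}

\begin{proof}
Let $\mathcal G$ consist of the identity on $\kappa$ and all finite compositions of the functions $h_\xi$. Enumerate $\mathcal G\times\kappa$ without repetitions as $\langle(g_\zeta,\beta_\zeta)\st\zeta<\kappa^+\rangle$. For $\zeta\in x\in P_\kappa\kappa^+$, let $d_x(\zeta)=1$ if and only if $g_\zeta(\sup(x\cap\kappa))=\beta_\zeta$.

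Suppose this list has a branch $t$. Write $g\sim\beta$ if $t(\zeta)=1$, where $\zeta$ is the index of $(g,\beta)$. Applying the definition of a branch to a small set of indices together with a large ordinal below $\kappa$, we obtain the following.
\begin{enumerate}
\item[$(*)$] For every small $P\subseteq\mathcal G\times\kappa$ there are arbitrarily large $\alpha<\kappa$ such that, for all $(g,\beta)\in P$, we have $g(\alpha)=\beta$ if and only if $g\sim\beta$.
\end{enumerate}
Call $g\in\mathcal G$ \emph{free} if there is no $\beta$ with $g\sim\beta$. By $(*)$, the identity is free.

We claim that if $g$ is free, then so is $h_\xi\circ g$ for some $\xi<\kappa^+$. Otherwise there are $\xi\neq\eta$ and $\beta<\kappa$ with $h_\xi\circ g\sim\beta$ and $h_\eta\circ g\sim\beta$. Fix $\gamma<\kappa$ such that $h_\xi$ and $h_\eta$ differ everywhere on $[\gamma,\kappa)$. Apply $(*)$ to these two pairs and to the pairs $(g,\delta)$ for $\delta<\gamma$. We get an $\alpha$ with $g(\alpha)\geq\gamma$ and $h_\xi(g(\alpha))=\beta=h_\eta(g(\alpha))$, a contradiction.

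Hence there are free functions $g^n$, for $n<\omega$, with $g^{n+1}=h_{\xi_n}\circ g^n$ for suitable $\xi_n$. By $(*)$ there is an $\alpha$ such that $g^n(\alpha)\neq0$ for all $n$. But then $g^0(\alpha)>g^1(\alpha)>\cdots$, which is impossible.
\end{proof}

\section{The partition property without mild ineffability}

\subsection{Limit colorings and Cohen genericity}

Suppose $S\subseteq P_\kappa\kappa^+$ and $f:[S]^2_\subset\to2$. For $x\in S$ and $i<2$ let
\[Z^i_x=\{y\in S\st x\subsetneq y\text{ and }f(x,y)=i\}.\]
The following definition isolates the property of limit colors which we will need.

\begin{definition}
A \emph{limit coloring} for $f$ is a function $c:X\to2$, where $X\subseteq S$, such that for every small $u\subseteq X$ and every $a\in P_\kappa\kappa^+$,
\[X\cap\hat a\cap\bigcap_{x\in u}Z_x^{c(x)}\neq\varnothing.\]
\end{definition}

To obtain homogeneous sets we use Cohen genericity. This idea goes back to Galvin and to Jech and Shelah \cite{JS} for $\kappa=\omega$; for uncountable $\kappa$ see \cite{Shioya, MatetCov}. The hypothesis below is a form of Matet's assumption on the covering number for category.

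\begin{definition}
$\Gen(\kappa)$ is the following statement. Whenever $|X|\leq\kappa^+$ and $\mathcal D$ is a family of at most $\kappa^+$ dense subsets of $\Fn(X,\kappa,\kappa)$, there is a $g:X\to\kappa$ which extends a member of each $D\in\mathcal D$.
\end{definition}

\begin{lemma}\label{lemma_diagonal}
Suppose $\kappa$ is inaccessible, $\Gen(\kappa)$ holds and $f:[S]^2_\subset\to2$ has a limit coloring. Then $f$ has an unbounded homogeneous set.
\end{lemma}

\begin{proof}
Let $c:X\to2$ be a limit coloring. Say that a partial function $s$ from $X$ to $\kappa$ \emph{accepts} $y\in X$ if $X\cap P(y)\subseteq\dom(s)$, $s(y)=1$, and $f(x,y)=c(x)$ for every $x\in X$ with $x\subsetneq y$ and $s(x)=1$. This passes to extensions of $s$.

For $a\in P_\kappa\kappa^+$, let $D_a$ be the set of conditions in $\Fn(X,\kappa,\kappa)$ which accept some $y\supseteq a$. To see that $D_a$ is dense, fix a condition $s$ and choose
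\[y\in X\cap\hat a\cap\bigcap_{x\in\dom(s)}Z_x^{c(x)}.\]
Then $y\notin\dom(s)$. Extend $s$ by giving the value $1$ to $y$, and the value $0$ to every proper subset of $y$ in $X\setminus\dom(s)$. The result is a condition which accepts $y$.

Let $g:X\to\kappa$ extend a member of each $D_a$, and let $H$ be the set of all $y$ accepted by $g$. Then $H$ is unbounded, and $f(x,y)=c(x)$ whenever $(x,y)\in[H]^2_\subset$. For some $i<2$ the set $H\cap c^{-1}(\{i\})$ is unbounded, and it is homogeneous.
\end{proof}

\subsection{Limit colorings from generic ultrafilters}

We now show that an ultrafilter in a collapse extension gives limit colorings in the ground model. Either a part of the collapse of size $\kappa$ decides enough limit colors, in which case $\Gen(\kappa)$ applies to that part, or there are many $x$ whose limit colors can be prescribed independently of each other.

\begin{lemma}\label{lemma_dichotomy}
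Suppose $\kappa$ is inaccessible, $\Gen(\kappa)$ holds, $\theta\geq\kappa$ and $S\subseteq P_\kappa\kappa^+$. Suppose $\seqs\theta$ forces that $\dot U$ is an ultrafilter of the Boolean algebra of ground model subsets of $(P_\kappa\kappa^+)^V$, which contains $S$ and every $\hat a$ and is closed under small intersections. Then every $f:[S]^2_\subset\to2$ has a limit coloring.
\end{lemma}

\begin{proof}
The forcing relation always refers to $\seqs\theta$. For each $x\in S$, it is forced that exactly one of $Z^0_x$ and $Z^1_x$ is in $\dot U$. Say that $q$ \emph{decides} $x$ if $q\Vdash Z^i_x\in\dot U$ for some $i<2$. For $A\in[\theta]^\kappa$ and $p\in\seqs A$, let
\[D(p,A)=\{x\in S\st\text{some $q\in\seqs A$ with $p\subseteq q$ decides $x$}\}.\]
Notice that $D(p,A)$ increases with $A$, and that $|\seqs A|=\kappa$.

\smallskip
\noindent\emph{Case 1. There is a $p\in\seqs\theta$ such that $p\Vdash D(p,A)\notin\dot U$ for every $A\in[\theta]^\kappa$ with $\ran(p)\subseteq A$.}

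Let $\langle(s_\alpha,a_\alpha)\st\alpha<\kappa^+\rangle$ enumerate $P_\kappa\kappa^+\times P_\kappa\kappa^+$, with repetitions allowed, so that $s_\alpha\subseteq\alpha$. We construct $x_\alpha\in S$ and a $\subseteq$-increasing sequence of sets $A_\alpha\in[\theta]^\kappa$, for $\alpha<\kappa^+$, such that
\begin{enumerate}
\item[(i)] $a_\alpha\subseteq x_\alpha$, and $x_\alpha\in Z^0_{x_\beta}$ for all $\beta\in s_\alpha$;
\item[(ii)] every $q\in\seqs{A_\alpha}$ with $p\subseteq q$ has an extension in $\seqs{A_{\alpha+1}}$ which forces $Z^0_{x_\alpha}\in\dot U$.
\end{enumerate}
Choose $A_0\supseteq\ran(p)$, and take unions of the sets $A_\beta$ at limit stages. Suppose we have $A_\alpha$, and that (i) and (ii) hold below $\alpha$.

By recursion on $\beta\in s_\alpha$, choose $q_\beta\in\seqs{A_{\beta+1}}$ which forces $Z^0_{x_\beta}\in\dot U$ and extends
\[p\cup\bigcup\{q_\gamma\st\gamma\in s_\alpha\cap\beta\}.\]
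This is possible by (ii). Indeed, the displayed sequence is the union of a small chain, and it takes values in $A_\beta$ because $A_{\gamma+1}\subseteq A_\beta$ for $\gamma<\beta$. The condition $p\cup\bigcup_{\beta\in s_\alpha}q_\beta$ forces that the ground model set
\[\Big(S\cap\hat a_\alpha\cap\bigcap_{\beta\in s_\alpha}Z^0_{x_\beta}\Big)\setminus D(p,A_\alpha)\]
is in $\dot U$. So this set is nonempty, and we let $x_\alpha$ be a member of it. Then (i) holds.

Since $x_\alpha\notin D(p,A_\alpha)$, no $q\in\seqs{A_\alpha}$ extending $p$ forces $Z^1_{x_\alpha}\in\dot U$. Thus each such $q$ has an extension in $\seqs\theta$ forcing $Z^0_{x_\alpha}\in\dot U$. Choose one for each $q$, and add the ranges of these extensions to $A_\alpha$ to form $A_{\alpha+1}$. This gives (ii) and completes the construction.

By (i), the constant function $0$ on $\{x_\alpha\st\alpha<\kappa^+\}$ is a limit coloring.

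\smallskip
\noindent\emph{Case 2. There is no such $p$.}

For each $p\in\seqs\theta$ choose $B_p\in[\theta]^\kappa$ with $\ran(p)\subseteq B_p$ such that $p$ does not force $D(p,B_p)\notin\dot U$. By closing off in $\kappa$ steps, find $A\in[\theta]^\kappa$ such that $B_p\subseteq A$ for all $p\in\seqs A$. Then no $p\in\seqs A$ forces $D(p,A)\notin\dot U$. Consequently,
\begin{align}\label{eqn_meets}
\text{if $p\in\seqs A$ and $p\Vdash Z\in\dot U$, then $Z\cap D(p,A)\neq\varnothing$.}
\end{align}

Let $\mathcal Z$ be the family of all sets $S\cap\hat a\cap\bigcap_{x\in u}Z_x^{e(x)}$, where $a\in P_\kappa\kappa^+$, $u\subseteq S$ is small and $e:u\to2$. Then $|\mathcal Z|\leq\kappa^+$. For $Z\in\mathcal Z$, let $E_Z$ be the set of $q\in\seqs A$ such that either $q$ decides some member of $Z$, or no extension of $q$ in $\seqs A$ forces $Z\in\dot U$. By (\ref{eqn_meets}), $E_Z$ is dense in $\seqs A$, and hence in $\Fn(\kappa,A,\kappa)$. Since $|A|=\kappa$, we may use $\Gen(\kappa)$ to find a $g:\kappa\to A$ which has an initial segment in each $E_Z$.

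Let $X$ be the set of $x\in S$ which are decided by $g\restrict\alpha$ for some $\alpha<\kappa$. For $x\in X$, let $c(x)$ be the unique $i$ such that some $g\restrict\alpha$ forces $Z^i_x\in\dot U$. Suppose $u\subseteq X$ is small and $a\in P_\kappa\kappa^+$, and put
\[Z=S\cap\hat a\cap\bigcap_{x\in u}Z^{c(x)}_x\in\mathcal Z.\]
Since $\kappa$ is regular, $g\restrict\alpha\Vdash Z\in\dot U$ for all large enough $\alpha<\kappa$. Therefore an initial segment of $g$ which belongs to $E_Z$ must decide a member of $Z$. So $X\cap Z\neq\varnothing$, and $c$ is a limit coloring.
\end{proof}

\subsection{Separation results}

It remains to make the hypotheses of Lemmas \ref{lemma_obstruction} and \ref{lemma_dichotomy} hold together. We use a variant of the standard forcing which adds a slim Kurepa tree.

\begin{lemma}\label{lemma_forcing}
Suppose $\kappa$ is inaccessible. There is a separative, $\kappa$-closed, $\kappa^+$-c.c.\ forcing $\Q$ of size $\kappa^+$ which adds $\kappa^+$ pairwise eventually different regressive functions on $\kappa$.
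\end{lemma}

\begin{proof}
A condition is a function $q:s_q\times(\gamma_q+1)\to\kappa$, where $\omega\leq\gamma_q<\kappa$ and $s_q\subseteq\kappa^+$, such that each row $q(\xi,\cdot)$ is regressive and the last column $q(\cdot,\gamma_q)$ is a bijection from $s_q$ onto $\gamma_q$. Put $r\leq q$ if $q\subseteq r$ and $r(\cdot,\alpha)$ is injective on $s_q$ whenever $\gamma_q<\alpha\leq\gamma_r$. Clearly $|\Q|=\kappa^+$. The requirement on the last column ensures that $r<q$ implies $\gamma_r>\gamma_q$.

Suppose $v:s\times\gamma\to\kappa$ has regressive rows, where $s\subseteq\kappa^+$, $\omega\leq\gamma<\kappa$ and $|s|\leq|\gamma|$. We can \emph{complete} $v$ to a condition $q$ with $\gamma_q=\gamma$, by adding zero rows until there are $|\gamma|$ rows and then adding a last column.

Given a strictly decreasing sequence $\langle q_i\st i<\eta\rangle$ of limit length $\eta<\kappa$, let $\gamma=\sup_i\gamma_{q_i}$. Then $\eta\leq\gamma$, so $\bigcup_iq_i$ has at most $|\gamma|$ rows, and a completion of it is a lower bound. Thus $\Q$ is $\kappa$-closed. By the $\Delta$-system lemma, among any $\kappa^+$ conditions there are two, $q$ and $r$, such that $\gamma_q=\gamma_r$ and $q\cup r$ is a function. A completion of $q\cup r$ extends both, so $\Q$ is $\kappa^+$-c.c.

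Suppose $(\xi,\alpha)\in(\kappa^+\times\kappa)\setminus\dom(q)$, $\alpha$ is infinite and $\beta<\alpha$. Then some $r\leq q$ has $r(\xi,\alpha)=\beta$. To see this, extend $q$ to a function on $(s_q\cup\{\xi\})\times(\max(\alpha,\gamma_q)+1)$ with this value, with regressive rows and with all new columns injective on $s_q$, and then complete it. It follows that the union of a generic filter is defined on all of $\kappa^+\times\kappa$. Its rows are regressive, and they are eventually different by the definition of the ordering.

Finally, suppose $r\not\leq q$. If $\dom(q)\subseteq\dom(r)$, then $q$ and $r$ are incompatible. Otherwise some point $(\xi,\gamma_q)$ of $\dom(q)$ lies outside $\dom(r)$, and by the previous paragraph $r$ has an extension which disagrees with $q$ there. So $\Q$ is separative.
\end{proof}

We need two standard facts. First, suppose $\theta>\kappa$ is a cardinal and $\mathbb P$ is a separative $\kappa$-closed forcing of size $\theta$, in which every condition has $\theta$ pairwise incompatible extensions, and which collapses $\theta$ to $\kappa$. Then $\mathbb P$ is forcing equivalent to $\seqs\theta$ (see \cite[Section 14]{Cummings}). Second, if $\kappa$ is weakly compact, then for any $\kappa$ subsets of $\kappa$ there is a proper $\kappa$-complete filter on $\kappa$ which contains all tails and contains each of the given sets or its complement.

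\begin{theorem}\label{theorem_main}
Suppose $\kappa$ is inaccessible, $\theta=2^{\kappa^+}$, and $\seqs\theta$ forces that $\kappa$ is weakly compact. Then there is a cardinal-preserving forcing extension in which $\kappa$ is inaccessible and the following hold.
\begin{enumerate}
\item For every unbounded $S\subseteq P_\kappa\kappa^+$, every coloring of $[S]^2_\subset$ with finitely many colors has an unbounded homogeneous set. In particular, $\PP(\kappa,\kappa^+)$ holds.
\item $\kappa$ is not mildly $\kappa^+$-ineffable.
\item Some $f:[P_\kappa\kappa^+]^3_\prec\to2$ has no unbounded homogeneous set. In particular, $\PP^3(\kappa,\kappa^+)$ fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Coh=\Fn(\kappa^{++},\kappa,\kappa)$, let $G\times K$ be generic for $\Q\times\Coh$, and let $W=V[G\times K]$. The product is $\kappa$-closed, so $\kappa$ remains inaccessible and $\Coh$ has the same definition in $V[G]$. Since $\Q$ is $\kappa^+$-c.c.\ in $V$ and $\Coh$ is $\kappa^+$-c.c.\ in $V[G]$, cardinals are preserved. The product has size $\kappa^{++}$, so a count of nice names gives $2^{\kappa^+}=\theta$ in $W$.

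Statement (2) follows from Lemmas \ref{lemma_forcing} and \ref{lemma_obstruction}, and (3) then follows from Proposition \ref{proposition_carr}.

Next we check $\Gen(\kappa)$ in $W$. We may assume that $X$ is an ordinal at most $\kappa^+$. Then $\Fn(X,\kappa,\kappa)$ is in $V$ and has size at most $\kappa^+$. By the chain condition, a family of at most $\kappa^+$ of its dense subsets belongs to $V[G][K\restrict\beta]$ for some $\beta<\kappa^{++}$. The function $\xi\mapsto(\bigcup K)(\beta+\xi)$ on $X$ is generic over that model, and so it is as required.

Now fix an unbounded $S\subseteq P_\kappa\kappa^+$ in $W$, and let $R$ be generic over $W$ for $\seqs\theta$, which is the same in $V$ and $W$. The first fact above applies in $V$ to $\Q\times\Coh\times\seqs\theta$. Hence $W[R]$ is an extension of $V$ by $\seqs\theta$, and $\kappa$ is weakly compact in $W[R]$.

Work in $W[R]$. Fix a surjection $\pi:\kappa\to(\kappa^+)^W$. For each $\alpha<\kappa$ the set $\pi[\alpha]$ is in $W$, so we may choose $z_\alpha\in S$ with $\pi[\alpha]\subseteq z_\alpha$. The algebra $\mathcal B=(P(P_\kappa\kappa^+))^W$ has size $\kappa$. Apply the second fact to the sets $\{\alpha<\kappa\st z_\alpha\in Z\}$, for $Z\in\mathcal B$, to obtain a filter $F$. Then
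\[U=\{Z\in\mathcal B\st\{\alpha<\kappa\st z_\alpha\in Z\}\in F\}\]
is an ultrafilter of $\mathcal B$ containing $S$ and every $\hat a$. It is closed under small intersections, since $F$ is $\kappa$-complete and small subsets of $\mathcal B$ belong to $W$.

As $R$ was arbitrary, the hypotheses of Lemma \ref{lemma_dichotomy} hold in $W$. By Lemmas \ref{lemma_dichotomy} and \ref{lemma_diagonal}, every $f:[S]^2_\subset\to2$ in $W$ has an unbounded homogeneous set in $W$. Since this is true for every unbounded $S$, statement (1) follows by induction on the number of colors.
\end{proof}

Laver \cite{Laver} proved that a supercompact cardinal $\kappa$ can be made to remain supercompact after any $\kappa$-directed closed forcing. Since $\seqs\theta$ is such a forcing, we obtain the following.

\begin{corollary}\label{corollary_main}
If the existence of a supercompact cardinal is consistent, then it is consistent that $\PP(\kappa,\kappa^+)$ holds, $\PP^3(\kappa,\kappa^+)$ fails, and $\kappa$ is not mildly $\kappa^+$-ineffable.
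\end{corollary}

\begin{remark}
In the notation of \cite{CW}, the model of Theorem \ref{theorem_main} satisfies $\Part^\alpha_\subset(I_{\kappa,\kappa^+})=I_{\kappa,\kappa^+}$ for every $\alpha$. In contrast, a single application of the ineffability operator $\I_\subset$ or of the Ramsey operator $\Ram$ to $I_{\kappa,\kappa^+}$ gives the improper ideal, by (2) and (3) respectively.
\end{remark}

\section{Mild ineffability from the partition property}

In the model above, $2^\kappa>\kappa^+$. We now show that this is unavoidable. To a list and an unbounded set $H$ we associate a tree, and we define a coloring in which each $x$ diagonalizes against the trees coded by its subsets. Diagonalizing against coded candidates for a homogeneous set is an old device; compare Laver's argument in \cite[Section 4]{JS}. What we need here is a choice of candidates which are few in number and do not interfere with one another.

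\subsection{Trees associated to unbounded sets}

In this subsection $\kappa$ is inaccessible. Call $T\subseteq{}^{<\alpha}2$ a \emph{spreading tree of height $\alpha$} if $\cf(\alpha)=\kappa$, $T$ is closed under initial segments, every node extends to every higher level $T_\beta=T\cap{}^\beta2$ with $\beta<\alpha$, and the cardinals $|T_\beta|$ are less than $\kappa$ and cofinal in $\kappa$.

\begin{lemma}\label{lemma_antichain}
Suppose $\mathcal T$ is a small set of spreading trees. There are nodes $t^T_0,t^T_1\in T$, for $T\in\mathcal T$, such that $t^T_i$ and $t^{T'}_j$ are incomparable whenever $(T,i)\neq(T',j)$.
\end{lemma}

\begin{proof}
We treat separately each $\alpha$ which is the height of a member of $\mathcal T$. Let
\[\nu=\omega+|\mathcal T|+\sum\{|T_\alpha|\st T\in\mathcal T\text{ has height greater than }\alpha\}<\kappa.\]
Since $\cf(\alpha)=\kappa$, there is a $\beta<\alpha$, above all smaller heights of members of $\mathcal T$, such that $|T_\beta|>\nu$ for every $T\in\mathcal T$ of height $\alpha$. The trees in $\mathcal T$ of height greater than $\alpha$ have altogether at most $\nu$ nodes on level $\beta$. So we can choose pairwise distinct nodes $t^T_i\in T_\beta$, for $i<2$ and $T\in\mathcal T$ of height $\alpha$, none of which belongs to a taller member of $\mathcal T$.

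Nodes chosen for the same height are distinct and have the same length. A node chosen for a taller tree has length greater than $\alpha$, and its restriction to $\beta$ lies in that taller tree. Hence it extends none of the nodes chosen for height $\alpha$.
\end{proof}

Fix a list $\langle d_x\st x\in P_\kappa\lambda\rangle$ and an unbounded set $H$. A \emph{pattern} on $a\in P_\kappa\lambda$ is a function $\sigma:a\to2$ such that $\{y\in H\st\sigma\subseteq d_y\}$ is unbounded. Restrictions of patterns are patterns. Since $I_{\kappa,\lambda}$ is $\kappa$-complete, every pattern extends to a pattern on any larger small set. For $\beta\leq\lambda$, let $w(\beta)\leq\kappa$ be the supremum, over small $a\subseteq\beta$, of the number of patterns on $a$, and let
\[L_\beta=\{t\in{}^\beta2\st t\restrict a\text{ is a pattern for every small }a\subseteq\beta\}.\]
Every member of $L_\lambda$ is a branch of the list.

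\begin{lemma}\label{lemma_tree}
If $w(\beta)<\kappa$ then $|L_\beta|=w(\beta)>0$. If $\alpha\leq\lambda$ is least with $w(\alpha)=\kappa$, then $\bigcup_{\beta<\alpha}L_\beta$ is a spreading tree of height $\alpha$.
\end{lemma}

\begin{proof}
Suppose $w(\beta)<\kappa$, and let $\nu=w(\beta)+\omega$. We claim that there is a small $a\subseteq\beta$ such that every pattern on $a$ extends to exactly one pattern on each small $b$ with $a\subseteq b\subseteq\beta$. If not, build an increasing sequence $\langle a_i\st i<\nu^+\rangle$ of small subsets of $\beta$ such that some two distinct patterns on $a_{i+1}$ agree on $a_i$. Extend both to patterns on the small set $\bigcup_ia_i$. Different $i$ give different pairs of patterns. But there are at most $\nu$ such pairs, which proves the claim.

It follows that each pattern on $a$ extends to exactly one member of $L_\beta$, and so $|L_\beta|=w(\beta)$. Moreover, every pattern on a small subset of $\beta$ extends to a member of $L_\beta$, since we may first enlarge its domain to include $a$.

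Now let $\alpha$ be least with $w(\alpha)=\kappa$. The function $w$ is nondecreasing, $w(0)=1$ and $w(\beta+1)\leq2\cdot w(\beta)$, so $\alpha$ is a limit ordinal. Suppose $\mu=\sup_{\beta<\alpha}w(\beta)$ were less than $\kappa$. If $\cf(\alpha)\geq\kappa$ then $w(\alpha)=\mu$, and if $\cf(\alpha)<\kappa$ then $w(\alpha)\leq\mu^{\cf(\alpha)}<\kappa$. Both are impossible. So the cardinals $|L_\beta|$, for $\beta<\alpha$, are cofinal in $\kappa$, and $\cf(\alpha)=\kappa$.

Finally, let $\beta<\gamma<\alpha$ and $t\in L_\beta$, and take $a\subseteq\beta$ as in the claim. Extend $t\restrict a$ to some $t'\in L_\gamma$. Then $t'\restrict\beta\in L_\beta$ agrees with $t$ on $a$, so it equals $t$.
\end{proof}

\subsection{Cardinal arithmetic and independence}

\begin{theorem}\label{theorem_gch}
Suppose $\PP(\kappa,\lambda)$ holds and $2^{<\lambda}\leq\lambda^{<\kappa}$. Then $\kappa$ is mildly $\lambda$-ineffable.
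\end{theorem}

\begin{proof}
As is well known, $\kappa$ is weakly compact. Indeed, a coloring of $[\kappa]^2$ can be pulled back along the map $x\mapsto\sup(x\cap\kappa)$, and every unbounded set contains a chain of length $\kappa$ on which this map is strictly increasing.

Fix a list $\langle d_x\st x\in P_\kappa\lambda\rangle$. A spreading tree of height $\alpha$ has $|\alpha|$ nodes, so there are at most $2^{<\lambda}$ spreading trees of height less than $\lambda$. Hence there is an injection $T\mapsto a_T$ from the set of these trees into $P_\kappa\lambda$. For $x\in P_\kappa\lambda$ the set $\mathcal T_x=\{T\st a_T\subseteq x\}$ is small. Let $t^{x,T}_i$, for $T\in\mathcal T_x$ and $i<2$, be given by Lemma \ref{lemma_antichain}. Choose a small $e_x\subseteq\lambda$ such that any two of these nodes disagree at a point of $e_x$, and let $\sigma^{x,T}_i$ be the restriction of $t^{x,T}_i$ to $e_x\cap\dom(t^{x,T}_i)$. Define $f:[P_\kappa\lambda]^2_\subset\to2$ by
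\[f(x,y)=1\quad\text{if and only if}\quad\sigma^{x,T}_1\subseteq d_y\text{ for some }T\in\mathcal T_x.\]
For fixed $x$ the functions $\sigma_i^{x,T}$ are pairwise incompatible. Therefore
\begin{align}\label{eqn_color}
\text{if $T\in\mathcal T_x$, $x\subsetneq y$ and $\sigma^{x,T}_i\subseteq d_y$, then $f(x,y)=i$.}
\end{align}

Let $H$ be unbounded and homogeneous for $f$, and define $w$ and $L_\beta$ from $H$. If $w(\lambda)<\kappa$, then $L_\lambda\neq\varnothing$ by Lemma \ref{lemma_tree}, and we are done. Otherwise, let $\alpha\leq\lambda$ be least with $w(\alpha)=\kappa$, and let $T$ be the spreading tree $\bigcup_{\beta<\alpha}L_\beta$.

Suppose $\alpha<\lambda$, and choose $x\in H$ with $a_T\subseteq x$. For each $i<2$ the function $\sigma^{x,T}_i$ is a pattern, so there is a $y_i\in H$ with $x\subsetneq y_i$ and $\sigma_i^{x,T}\subseteq d_{y_i}$. By (\ref{eqn_color}) we have $f(x,y_i)=i$, contrary to homogeneity.

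Thus $\alpha=\lambda$, and $\cf(\lambda)=\kappa$. The restriction of $T$ to a cofinal set of levels of order type $\kappa$ is a $\kappa$-tree. By weak compactness there is a $t:\lambda\to2$ all of whose proper initial segments are in $T$. Small subsets of $\lambda$ are bounded, so $t\in L_\lambda$, and $t$ is a branch of the list.
\end{proof}

Since $\GCH$ implies $2^{<\lambda}=\lambda$ for every infinite $\lambda$, Theorem \ref{theorem_gch} and Corollary \ref{corollary_main} give the following.

\begin{corollary}
Assume that the existence of a supercompact cardinal is consistent. Then the statement ``for all $\kappa$ and $\lambda$, if $\PP(\kappa,\lambda)$ holds then $\kappa$ is mildly $\lambda$-ineffable'' is independent of $\ZFC$.
\end{corollary}

The proof of Lemma \ref{lemma_dichotomy} uses both that there are only two colors and that $\lambda=\kappa^+$. We do not know whether Theorem \ref{theorem_main}(1) can be extended to infinitely many colors, or whether a similar separation is possible for $\lambda>\kappa^+$. We also do not know whether $\PP(\kappa,\lambda)$ implies $\PP^3(\kappa,\lambda)$ under $\GCH$.

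\end{document}
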